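# Charged rotating fluids with vanishing Simon tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simon tensor, with its source terms included, vanishes for the Kerr-Newman-Taub-NUT spacetime and for the Wahlquist and Kramer fluids. We solve the converse problem for a rigidly rotating perfect fluid together with an electromagnetic field aligned with the Papapetrou field, assuming neither axial symmetry, nor an equation of state, nor any form of the electric current. This gives a uniqueness theorem for the García (Wahlquist-Newman) solution and its degenerations, and further families carrying conduction currents. For convective currents and a non-null Papapetrou field, the alignment is equivalent to the Simon tensor being a pure symmetrized curl. An example shows that it is not automatic.

## 1. Introduction

In the 1+3 splitting along a timelike Killing vector, the acceleration and vorticity combine into a complex vector $z$, and the electric and magnetic parts of the Weyl tensor into a complex tensor $Z$. The Simon tensor [1] of a vacuum spacetime equals the Simon-Mars tensor $z\times Z$, whose vanishing aligns the Weyl tensor with the Papapetrou field [2]. Bini and Jantzen [3] (see also [4]) added source terms to the Simon tensor so that this equality holds for any matter. They verified that it vanishes for one electrovac family and one rigidly rotating fluid.

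The converse has been treated for each kind of source separately. Perjés [5] found the vacuum solutions, Mars and Senovilla [6] included a cosmological constant, and Kramer [7] characterized the Wahlquist solution [8] among neutral fluids. For electrovac spacetimes one also requires the electromagnetic field to be aligned with the Papapetrou field. Wong [9] and Nozawa [10] characterized the Kerr-Newman and Kerr-Newman-NUT metrics in this way, and Chen and Wu [11] recently completed the local classification.

When a fluid and an electromagnetic field are both present, García's charged Wahlquist solution (see [12]) has both alignment properties. Mars [13] obtained it from these properties under the name Wahlquist-Newman, but he assumed a separable axisymmetric metric and a current parallel to the fluid velocity. To our knowledge it has not been determined whether other solutions exist.

Here we find all of them. The results are local and hold near each point of a dense open set.

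- Section 3 determines the metric from the Einstein equations alone. In the generic case a second Killing vector, the separable form, and a constant ratio of $\rho+p$ to the squared Killing norm all follow.
- Section 4 solves the Maxwell equations with an arbitrary current. For convective currents the generic solution is given by three linear ordinary differential equations. The solutions with conduction currents are also listed in full.
- Section 5 replaces the electromagnetic alignment by a condition on the Weyl tensor which was noticed in [3] for Kerr-Newman-Taub-NUT.

The division into generic, parallel and null cases follows [5, 11], and the complex coordinate $w$ used below is the analogue of the one in [2].

## 2. The 1+3 equations for a charged fluid

Let $\xi=\partial_t$ be a timelike Killing vector with norm $M$, and put $u=\xi/M$ and $f=M^2$. Write
$$ds^2=-f(dt+A)^2+f^{-1}h ,\tag{1}$$
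so that $\gamma=h/f$ is the spatial metric. All fields are smooth and invariant under $\xi$. The Einstein equations are
$$G_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+pg_{\alpha\beta}+2F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac12 g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta}.\tag{2}$$
No sign is imposed on $\rho$ or $p$, so a cosmological constant is included. We put $\mu=\frac12(\rho+3p)$.

As in [3], $z=-a-i\omega$, $Z=E-iH$ and $x=\vec E-iB$. We assume $z\neq0$, since otherwise $z\times Z$ vanishes trivially. It is convenient to use the 1-forms $\zeta=fz$ and $X=Mx$. Unless stated otherwise, the derivative $D$, the divergence, the dual $*$ and the complex bilinear dot product refer to $h$. Then
$$\mathrm{Re}\,\zeta=-\tfrac12df,\qquad dA=2f^{-2}*\mathrm{Im}\,\zeta .\tag{3}$$

The standard reduction of (2) (see [3] and chapter 18 of [14]) is
$$d\zeta=-\bar X\wedge X,\tag{4}$$
$$\mathrm{div}\,\zeta+2f^{-1}\zeta\cdot\zeta+X\cdot\bar X=-\mu ,\tag{5}$$
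$$\mathrm{Ric}(h)=2\,\mathrm{Re}\left(f^{-2}\zeta\otimes\bar\zeta-f^{-1}X\otimes\bar X\right)-2f^{-1}p\,h .\tag{6}$$
The imaginary part of (5) is the integrability condition for $A$. The equation $dF=0$ is equivalent to
$$\mathrm{Re}\,X=d\psi,\qquad \mathrm{div}\,X+2f^{-1}\zeta\cdot X=4\pi\rho_e/M\quad\text{real},\tag{7}$$
where $\psi$ is the electric potential and $\rho_e$ is the charge density. The spatial current is proportional to $*\,d\,\mathrm{Im}X$. The current $J$ is therefore *convective*, that is parallel to $u$, exactly when $dX=0$.

The formula $Z=[-\mathrm{SYM}\,\vec\nabla z+z\otimes z+\frac12{}^{(4)}\mathrm{Ricci}]^{\rm TF}$ of [3], in which $\vec\nabla$ is the derivative of $\gamma$, becomes
$$fZ=\left[-\mathrm{SYM}\,D\zeta+f^{-1}\zeta\otimes\zeta-\mathrm{Re}(X\otimes\bar X)\right]^{\rm TF}.\tag{8}$$
The condition $z\times Z=0$ means $Z\propto[z\otimes z]^{\rm TF}$. Together with (4), it is thus equivalent to
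$$D_a\zeta_b=k\,\zeta_a\zeta_b-\bar X_aX_b+\lambda h_{ab}\tag{9}$$
for some complex functions $k$ and $\lambda$.

We shall also use the three-dimensional Ricci identity. For any 1-form $v$, with $P=\mathrm{Ric}-\frac14Rh$,
$$D_cD_av_b-D_aD_cv_b=h_{cb}(Pv)_a-h_{ab}(Pv)_c+P_{cb}v_a-P_{ab}v_c .\tag{10}$$

## 3. Aligned sources: the metric

If the electromagnetic field is aligned with the Papapetrou field, $z\times x=0$, then $\bar X\otimes X=\epsilon\,\bar\zeta\otimes\zeta$ with $\epsilon\ge0$. In this section we ignore the Maxwell equations and let $\epsilon$ be any real function. We call this an *aligned source*. Equations (9), (6) and (5) become
$$D\zeta=(k\zeta-\epsilon\bar\zeta)\otimes\zeta+\lambda h,\tag{11}$$
$$\mathrm{Ric}(h)=2f^{-2}(1-\epsilon f)\,\mathrm{Re}(\zeta\otimes\bar\zeta)-2f^{-1}p\,h,\tag{12}$$
$$\mu=-\mathrm{div}\,\zeta-2f^{-1}\zeta\cdot\zeta-\epsilon\,\zeta\cdot\bar\zeta .\tag{13}$$

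Where $\zeta\cdot\zeta\ne0$, put $n=\zeta/\sqrt{\zeta\cdot\zeta}$. Since $n\cdot n=1$, Eq. (11) gives
$$Dn=\theta\,(h-n\otimes n)\tag{14}$$
for a complex function $\theta$. In particular $n=dw$ locally. For $v=n$ the left side of (10) is
$$\theta_{,c}(h_{ab}-n_an_b)-\theta_{,a}(h_{cb}-n_cn_b)+\theta^2(n_ch_{ab}-n_ah_{cb}).$$
Contracting (10) with $n^c$ shows that $\mathrm{Ric}$ is pure trace on $n^\perp$. Contracting it with $h^{cb}$ gives
$$\mathrm{Ric}(n,\cdot)=-d\theta-(n\cdot d\theta+2\theta^2)\,n .\tag{15}$$

*The generic case: $z\cdot z\neq0$ and $z\times\bar z\neq0$.*

Here $w=r+iy$ supplies two real coordinates. With $N=n\cdot\bar n>1$ we have $dr\cdot dy=0$, $dr\cdot dr=\frac12(N+1)$ and $dy\cdot dy=\frac12(N-1)$. Equation (14) gives
$$dN=-2(N-1)\,\mathrm{Re}\,\theta\,dr+2(N+1)\,\mathrm{Im}\,\theta\,dy ,\tag{16}$$
so $N$ and $\theta$ depend only on $r$ and $y$.

Let $e$ be a unit 1-form orthogonal to $dr$ and $dy$. By (14) and (16), $De=-e\otimes\nu$, where
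$$\nu=\frac{2\,\mathrm{Re}\,\theta}{N+1}\,dr+\frac{2\,\mathrm{Im}\,\theta}{N-1}\,dy=\Gamma_r\,dr-\Gamma_y\,dy,\qquad \Gamma=\tfrac12\ln\frac{N+1}{N-1}.\tag{17}$$
Then $de=\nu\wedge e$, and $d^2e=0$ forces $d\nu=0$, that is $\Gamma_{ry}=0$. Hence $(N+1)/(N-1)=V(r)/U(y)$ with $V>U>0$. It follows that $\nu=\frac12d\ln(UV)$ and $e=\sqrt{UV}\,d\phi$ for a third coordinate $\phi$. With $\Delta=V-U$,
$$h=\Delta\left(\frac{dr^2}{V}+\frac{dy^2}{U}\right)+UV\,d\phi^2,\qquad \theta=\partial_w\ln\Delta .\tag{18}$$
Conversely (14) holds for every metric (18), because $n\cdot n=1$, (16) and (17) fix all components of $Dn$.

The Ricci tensor of (18) is
$$\mathrm{Ric}(h)=-2(\ln\Delta)_{w\bar w}\,\mathrm{Re}(n\otimes\bar n)-2\frac{\Delta_{ww}}{\Delta}\,h ,\qquad \Delta_{ww}=\tfrac14(V''+U'').\tag{19}$$
Indeed, by (15) the difference of the two sides annihilates $n$. Being real, it also annihilates $\bar n$. It is pure trace on $n^\perp$ and annihilates the nonzero vector $\bar n-Nn\in n^\perp$, so it vanishes.

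By (3), $f=f(r,y)$ and $\zeta=-f_w\,dw$. Equation (11) now holds precisely when
$$\epsilon\,|f_w|^2=f_{w\bar w}.\tag{20}$$
The coefficient of $\mathrm{Re}(n\otimes\bar n)$ in (12) is then $-2(\ln f)_{w\bar w}$. Comparison with (19) shows that $\ln(\Delta/f)$ is harmonic, so
$$\Sigma:=\Delta/f=|S(w)|^2,\qquad S\ \text{holomorphic},\qquad p=\Delta_{ww}/\Sigma .$$

Put $s=S'/S$ and introduce the operator
$$\mathcal L=\partial_w^2+2s\,\partial_w .$$
Since $\mathrm{div}\,\zeta=-(f_{ww}+Nf_{w\bar w}+2\theta f_w)$ and $\theta=s+f_w/f$, Eq. (13) reads $\mu=\mathcal Lf$. On the other hand
$$p=(\Sigma f)_{ww}/\Sigma=\mathcal Lf+fS''/S .$$
The holomorphic function $S''/S=(p-\mu)/f$ is therefore real, hence constant:
$$S''=-bS,\qquad \rho+p=2bf,\qquad \rho+3p=2\mathcal Lf .\tag{21}$$

For any real function $Q(r,y)$ we now have $(\Sigma Q)_{ww}=\Sigma(\mathcal LQ-bQ)$, so that
$$\mathcal LQ\ \text{is real}\iff(\Sigma Q)_{ry}=0 .\tag{22}$$
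In particular $\Sigma=\Sigma_1(r)+\Sigma_2(y)$. Choose the sign of $\phi$ so that $*dr=V\,dy\wedge d\phi$ and $*dy=U\,d\phi\wedge dr$. Then (3) reads
$$dA=-\left[U(1/f)_r\,dr+V(1/f)_y\,dy\right]\wedge d\phi ,$$
which is solved by $A=-(V\Sigma_2+U\Sigma_1)\,d\phi/\Delta$.

*The parallel case: $z\times\bar z=0$.*

Now $n=dr$ and $\theta$ are real. By (12) and (15), $\theta=\theta(r)$, so $h=dr^2+V(r)\,\hat h$ with $\hat h$ a fixed 2-metric. Equation (3) gives $f=f(r)$, and (11) gives $d\zeta=0$. With $\Sigma=V/f$, the imaginary part of (13) integrates to
$$\zeta=-\left(\tfrac12f'+il f/\Sigma\right)dr,\qquad l=\text{const},$$
so $dA=-2l\,\mathrm{vol}(\hat h)$. Equation (11) is then satisfied.

If $K$ is the Gauss curvature of $\hat h$, then
$$\mathrm{Ric}(h)=-\left[\frac KV+\tfrac12(\ln V)''\right]dr^2+\frac{2K-V''}{2V}\,h .$$
Thus (12) gives $p=(V''-2K)/(4\Sigma)$ and
$$4\Sigma\,\epsilon\,\zeta\cdot\bar\zeta=V''-2\frac{\Sigma'}{\Sigma}V'+\frac{\Sigma'^2+4l^2}{\Sigma^2}V+2K .\tag{23}$$

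*The null case: $z\cdot z=0$.*

Contracting (11) with $\zeta^b$ gives $\lambda=0$, and then its trace and (13) give $\mu=0$. The plane spanned by $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$ is parallel, so $h$ is locally a product of a surface and a line. The component of (12) along the line gives $p=0$. Hence $\rho=0$ and there is no fluid.

In a suitable isothermal coordinate $w$ we have $h=H\,dw\,d\bar w+d\phi^2$ and $\zeta=-f_w\,dw$. Equation (11) again reduces to (20). Equation (12) becomes $(\ln H)_{w\bar w}=(\ln f)_{w\bar w}$, so a holomorphic change of $w$ makes $H=f$. Then (3) is solved by $A=-d\phi/f$.

Every step above is reversible, and the three cases cover a dense open set. We have proved the following.

**A stationary spacetime with $z\ne0$ and an aligned source has vanishing Simon tensor if and only if, near each point of a dense open set, it has one of the following forms.**

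1. Generic:
$$ds^2=-\frac V\Sigma(dt-\Sigma_2d\phi)^2+\frac U\Sigma(dt+\Sigma_1d\phi)^2+\Sigma\left(\frac{dr^2}V+\frac{dy^2}U\right).\tag{24}$$
Here $V(r)>U(y)>0$ are arbitrary, $\Sigma=\Sigma_1(r)+\Sigma_2(y)=|S|^2$, and $S''=-bS$ with $b$ real. The source is given by (20) and (21).

2. Parallel:
$$ds^2=-\frac V\Sigma(dt+A)^2+\Sigma\left(\frac{dr^2}V+\hat h\right),\qquad dA=-2l\,\mathrm{vol}(\hat h),\tag{25}$$
with $V(r)>0$, $\Sigma(r)>0$ and $\hat h$ arbitrary.

3. Null: the pp-wave
$$ds^2=-f(w,\bar w)\,dt^2+2\,dt\,d\phi+dw\,d\bar w,\qquad \rho=p=0 .\tag{26}$$

The metrics (24) belong to the off-shell Wahlquist class used as an ansatz in [13, 15].

The first two cases cannot coexist in a connected region where $z\cdot z\ne0$. Contracting (15) with $n$ eliminates $n\cdot d\theta$ and gives
$$d\theta=-\mathrm{Ric}(n,\cdot)+\left[\tfrac12\mathrm{Ric}(n,n)-\theta^2\right]n .$$
With (14) this is a system of ordinary differential equations with real coefficients along any curve. If $(n,\theta)$ is real on an open set, it is therefore real everywhere. So a single point at which $a$ and $\omega$ are not parallel makes the generic case dense. By continuity, $\rho+p=2bf$ then holds throughout the region with one constant $b$.

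## 4. Charged fluids: Maxwell equations and the electric current

We now impose (7) and the relation $X\cdot\bar X=\epsilon\,\zeta\cdot\bar\zeta$, leaving the current free.

*The generic case.*

Since $X\propto dw$ and $\mathrm{Re}\,X=d\psi$, we have $\psi=\psi(r,y)$ and $X=2\psi_w\,dw$. Put $j=\psi_{w\bar w}$ and $\chi=\mathcal L\psi$. Then
$$dX=2j\,d\bar w\wedge dw,\qquad \mathrm{div}\,X+2f^{-1}\zeta\cdot X=2\chi+2Nj .$$
The current is convective exactly when $j=0$. By (7), (20) and (22), the whole Einstein-Maxwell system has been reduced to
$$f_{w\bar w}=4|\psi_w|^2,\qquad \mu=\mathcal Lf\ \text{ and }\ \chi=\mathcal L\psi\ \text{ real}.\tag{27}$$
The functions $V$ and $U$ are recovered from $V-U=\Sigma f$ up to a common additive constant $V_0$.

Because $s$ is holomorphic, $\partial_{\bar w}\mathcal L=(\partial_w+2s)\partial_w\partial_{\bar w}$. Applied to $\psi$ and $f$, this gives
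$$\chi_{\bar w}=j_w+2sj,\qquad \mu_{\bar w}=4(\chi\psi_{\bar w}+j\psi_w).\tag{28}$$
Differentiate the second equation with respect to $w$. Using the conjugate of the first equation and $\psi_{ww}=\chi-2s\psi_w$, we find
$$\tfrac14\mu_{w\bar w}=\left(j_{\bar w}\psi_{\bar w}+j_w\psi_w+2\chi j\right)+2j\left(\bar s\psi_{\bar w}-s\psi_w\right).$$
The left side and the first bracket are real, while the last term is imaginary. Hence
$$j\;\mathrm{Im}(s\psi_w)=0 .\tag{29}$$

A translation of $w$ and a rescaling of $S$, compensated by rescalings of $V$, $U$ and $\phi$, bring $S$ to one of the forms
$$S=\beta^{-1}\sin\beta w\quad(\beta^2=b\neq0),\qquad S=e^{sw}\quad(s^2=-b\ne0),\qquad S=w,\qquad S=1 .\tag{30}$$
The constants $\beta$ and $s$ may be real or imaginary.

**Convective currents.** If $j=0$, then $\psi=\mathrm{Re}\,\Phi$ with $\Phi(w)$ holomorphic. By (28), $2\chi$ is a real constant $c$, and $\mu=m+2c\psi$ with $m$ a real constant. The first equation of (27) gives $f=|\Phi|^2+\mathrm{Re}\,\mathcal E$ with $\mathcal E(w)$ holomorphic, so $\mu=c\bar\Phi+\frac12\mathcal L\mathcal E$. The general solution is therefore determined by
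$$\boxed{\;S''=-bS,\qquad (S^2\Phi')'=c\,S^2,\qquad (S^2\mathcal E')'=2(m+c\,\Phi)\,S^2\;}\tag{31}$$
with
$$V-U=|S|^2\left(|\Phi|^2+\mathrm{Re}\,\mathcal E\right),\qquad \rho+p=2bf,\qquad \rho+3p=2m+4c\,\mathrm{Re}\,\Phi,\qquad 4\pi J=c\,\xi .\tag{32}$$
Conversely, every solution of (31) with real $b,c,m$ satisfies (27). It defines a spacetime wherever $V>U>0$ and $S\neq0$.

**Conduction currents.** If $j\ne0$, Eq. (29) says that $\Sigma_r\psi_y+\Sigma_y\psi_r=0$.

For $S=\beta^{-1}\sin\beta w$ or $S=w$, the product $\Sigma_r\Sigma_y$ is nonzero on a dense set, and there $\psi=\Psi(\Sigma_1-\Sigma_2)$ for some function $\Psi$. Condition (22) for $\psi$ then gives $\Psi''=0$. For $S=w$ this makes $\psi$ harmonic, which is excluded. Up to a constant in $\psi$, the remaining possibilities are these.

1. $S=\beta^{-1}\sin\beta w$. With $C=\cos2\beta r$, $Y=\cosh2\beta y$ and a constant $q\ne0$,
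$$\psi=q\,(C+Y),\qquad f_0=q^2(C^2+CY+Y^2).\tag{33}$$

2. $S=e^{sw}$. Then $\Sigma$ depends on only one of $r$ and $y$, and $\psi$ is an arbitrary function of that coordinate. We take $f_0$ to depend on the same coordinate, with $f_0''=4\psi'^2$.

3. $S=1$. Then $\psi=\psi_1(r)+\psi_2(y)$ is arbitrary. We take $f_0=f_1(r)+f_2(y)$ with $f_i''=4\psi_i'^2$.

In each case $f_0$ solves (27). This is immediate in cases 2 and 3. In case 1 we have $\Sigma=(Y-C)/2b$, so
$$\Sigma\psi=\frac{q(Y^2-C^2)}{2b},\qquad \Sigma f_0=\frac{q^2(Y^3-C^3)}{2b},\qquad (f_0)_{w\bar w}=4bq^2(Y^2-C^2)=4|\psi_w|^2 .$$
Two solutions of (27) with the same $\psi$ differ by a harmonic function $\mathrm{Re}\,\mathcal E$ with $\mathcal L\mathcal E$ real, hence constant. The general solution is thus $f=f_0+\mathrm{Re}\,\mathcal E$ with $\mathcal L\mathcal E=2m$.

*The parallel case.*

Here $X=X_0\,dr$ with $\mathrm{Re}\,X_0=\psi'(r)$, and
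$$\mathrm{div}\,X+2f^{-1}\zeta\cdot X=\Sigma^{-1}\left[(\Sigma X_0)'-2ilX_0\right].$$
Equation (7) gives $\Sigma\,\mathrm{Im}X_0=2l\psi+\mathcal B$, where $\mathcal B$ is a function on the surface with metric $\hat h$. The only remaining equation is (23):
$$V''-2\frac{\Sigma'}{\Sigma}V'+\frac{\Sigma'^2+4l^2}{\Sigma^2}V+2K=4\Sigma\psi'^2+\frac4\Sigma(2l\psi+\mathcal B)^2 .\tag{34}$$

The current is convective exactly when $\mathcal B$ is constant. Then $K$ is constant and the spacetime is locally rotationally symmetric. The functions $\Sigma$ and $\psi$ are arbitrary, and (34) is a linear equation for $V$.

Where $d\mathcal B\neq0$, differentiating (34) along the surface and then in $r$ gives $(2l\psi/\Sigma)'+\mathcal B\,(1/\Sigma)'=0$. So $\Sigma$ and $l\psi$ are constant, and (34) splits into
$$K=2(2l\psi+\mathcal B)^2/\Sigma+K_0,\qquad V''+4l^2V/\Sigma^2=4\Sigma\psi'^2-2K_0 ,$$
with $K_0$ constant.

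*The null case.*

Again $X=2\psi_w\,dw$, and (7) holds for every $\psi(w,\bar w)$. The only equation is $f_{w\bar w}=4|\psi_w|^2$. The current vanishes exactly when $\psi$ is harmonic.

**These lists contain, locally on a dense open set, all solutions of (2) and $dF=0$ with $z\neq0$ and $z\times Z=z\times x=0$.** Setting $\rho=p=0$ and $J=0$ gives back the electrovac classification of [11].

## 5. The Simon tensor as a pure Scurl

Bini and Jantzen observed that for Kerr-Newman-Taub-NUT the source term can be absorbed into a scalar $\sigma$, so that $\mathrm{Simon}=(\sigma/M)\,\mathrm{Scurl}[\sigma^{-1}MZ]$. Here Scurl is the symmetrized curl of $\gamma$. We show that this property is exactly the electromagnetic alignment.

**Suppose that the current is convective, $z\cdot z\ne0$, $Z\neq0$ and $z\times Z=0$. Then there is locally a nowhere vanishing complex function $\sigma$ with $\mathrm{Scurl}[\sigma^{-1}MZ]=0$ if and only if $z\times x=0$.**

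For any $\sigma$ we can write $\sigma^{-1}MZ=[v\otimes v]^{\rm TF}$ with $v$ a multiple of $\zeta$. Scurl annihilates pure traces, and by [3]
$$\mathrm{Scurl}(v\otimes v)=-v\times\mathrm{SYM}\,\vec\nabla v+\tfrac32\left[\mathrm{SYM}(v\otimes\mathrm{curl}\,v)\right]^{\rm TF}.\tag{35}$$

If $z\times x=0$, choose $\sigma$ so that $v=M^{-1/2}n$. By (14),
$$\vec\nabla v=M^{-1/2}\left(\tfrac12a\otimes n+n\otimes a-\theta\,n\otimes n\right)+\text{trace}.$$
The two terms of (35) are $\pm\frac34M^{-1}\mathrm{SYM}[(a\times n)\otimes n]$, and they cancel.

Conversely, suppose (35) vanishes. Its $v\otimes v$ component gives $v\cdot\mathrm{curl}\,v=0$. For each of the two null directions $e_\pm$ orthogonal to $v$, the product $v\times e_\pm$ is a nonzero multiple of $e_\pm$, so the $e_\pm\otimes e_\pm$ component gives $\vec\nabla v(e_\pm,e_\pm)=0$. Thus $\vec\nabla v$ is pure trace on $v^\perp$.

This property survives rescalings of $v$ and of the metric. By (9), $\bar X\otimes X$ is then pure trace on $\zeta^\perp$. Having rank at most one, it vanishes there. At each point, therefore, either $X$ or $\bar X$ is a multiple of $\zeta$.

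It remains to exclude an open set on which $X\wedge\zeta\ne0$. There $\bar X=\alpha\zeta$ with $\alpha\ne0$, and $\Omega:=\bar\zeta\wedge\zeta\neq0$. Put $\eta=|\alpha|^2$ and $\kappa=f^{-2}-\eta/f$. Equations (9) and (6) become
$$D\zeta=k\,\zeta\otimes\zeta-\eta\,\zeta\otimes\bar\zeta+\lambda h,\qquad P=2\kappa\,\mathrm{Re}(\zeta\otimes\bar\zeta)+\text{trace},$$
and $d\zeta=\eta\Omega$. Since $d\bar X=0$,
$$d\alpha\wedge\zeta=-\alpha\eta\,\Omega ,\tag{36}$$
so $d\eta$ lies in the span of $\zeta$ and $\bar\zeta$.

The Ricci identity (10) for $\zeta$, read as an equation between 2-forms, is
$$\big[dk\wedge\zeta+(\eta k+\eta^2-\kappa)\Omega\big]\zeta_b-\big[d\eta\wedge\zeta+\eta(\eta+\bar k)\Omega\big]\bar\zeta_b=h_b\wedge\Theta ,\tag{37}$$
where $h_b=h_{ab}dx^a$ and $\Theta$ is some 1-form. Contracting with the unit normal $e$ to $\zeta$ and $\bar\zeta$ shows that $\Theta\propto e$. Next contract with a nonzero vector in the span of $\zeta,\bar\zeta$ orthogonal to $\zeta$. The left side is then a multiple of $\Omega$, so $\Theta=0$. Both brackets in (37) therefore vanish.

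The second bracket and (36) give
$$d\ln\eta=-(\eta+k)\zeta-(\eta+\bar k)\bar\zeta,\qquad d\ln\alpha=-k\zeta-\eta\bar\zeta .$$
The exterior derivative of the last equation is $dk\wedge\zeta=-2k\eta\,\Omega$. The first bracket then gives $k=\eta-\kappa/\eta$, which is real. Using $\zeta+\bar\zeta=-df\ne0$, we obtain
$$d\eta=\eta(\eta+k)\,df,\qquad dk=2k\eta\,df .$$

In terms of $\tau=f\eta$ these relations read
$$fk=\tau+1-\frac1\tau,\qquad f\frac{d\tau}{df}=2\tau^2+2\tau-1,\qquad f\frac{d(fk)}{df}=(1+2\tau)fk .$$
They are compatible only if $\tau^3-2\tau^2-3\tau+1=0$. Then $\tau$ is constant, so also $2\tau^2+2\tau-1=0$. The identity
$$2(\tau^3-2\tau^2-3\tau+1)=(\tau-3)(2\tau^2+2\tau-1)+\tau-1$$
forces $\tau=1$, which is not a root. This contradiction completes the proof.

## 6. Explicit examples

We now integrate (31) for each form of $S$ in (30). Below, $Q=q_1+iq_2$ and $Q_1=a_1+ia_2$ are complex constants, and the other constants of integration are real. Additive constants in $\Phi$ and $\mathrm{Im}\,\mathcal E$ are gauge and are dropped.

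*The García (Wahlquist-Newman) solution*

For $S=\beta^{-1}\sin\beta w$ we have $s=\beta\cot\beta w$, $\mathcal Ls=0$, $\mathcal Lw=2s$ and $\mathcal L(ws)=-2b$. The general solution is
$$\Phi=(Q+\gamma_0 w)\,s,\qquad \mathcal E=-b(Q+\gamma_0 w)^2+(Q_1+\gamma_1w)\,s-2be_0,$$
with $c=-2b\gamma_0$ and $m=-b(\gamma_0^2+\gamma_1)$. Then (32) gives
$$\begin{aligned}V&=V_0+\left[e_0+(q_1+\gamma_0 r)^2\right]\cos2\beta r+(a_1+\gamma_1r)\frac{\sin2\beta r}{2\beta},\\ U&=V_0+\left[e_0-(q_2+\gamma_0 y)^2\right]\cosh2\beta y-(a_2+\gamma_1y)\frac{\sinh2\beta y}{2\beta}.\end{aligned}\tag{38}$$
This is García's solution in the form of [12], with $\beta$ also allowed to be imaginary.

*Charged Kramer solutions*

For $S=e^{sw}$ the general solution is
$$\Phi=Qe^{-2sw}+\frac{cw}{2s},\qquad \mathcal E=\left(Q_1-\frac{cQw}{s}\right)e^{-2sw}+\frac{c^2w^2}{4s^2}+\left(m-\frac{c^2}{4s^2}\right)\frac ws+e_0 .$$
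For $b>0$ take $s=-i\beta$, $c=2\beta\gamma_0$ and $m=\beta\gamma_1-\gamma_0^2$, and make $Q$ real by translating $r$. Then $\Sigma=e^{2\beta y}$ and
$$\begin{aligned}V&=V_0+a_1\cos2\beta r+(4\gamma_0 Qr-a_2)\sin2\beta r,\\ U&=V_0-Q^2e^{-2\beta y}-(2\gamma_0^2y^2-\gamma_1y+e_0)\,e^{2\beta y}.\end{aligned}\tag{39}$$
For $Q=Q_1=\gamma_0=e_0=0$ and $\gamma_1=2\beta$ this is the Kramer solution [16] in the form of [3], with $F_0=4\beta^2$ and $d=8\beta^2V_0$.

Together with Section 4, these two examples give the uniqueness theorem. **A generic solution with convective current, $\rho+p\ne0$ and $z\times Z=z\times x=0$ is locally either García's solution (38) or its exponential degeneration $S=e^{sw}$.**

*Solutions with $\rho+p=0$*

For $S=w$,
$$\Phi=\frac Qw+\frac{cw^2}6,\qquad \mathcal E=\frac{Q_1}w+e_0+cQw+\frac{mw^2}3+\frac{c^2w^4}{60},$$
so that $\Sigma=r^2+y^2$ and
$$\begin{aligned}V&=V_0+|Q|^2+a_1r+e_0r^2+\tfrac43cq_1r^3+\tfrac13mr^4+\tfrac2{45}c^2r^6,\\ U&=V_0-a_2y-e_0y^2+\tfrac43cq_2y^3+\tfrac13my^4-\tfrac2{45}c^2y^6 .\end{aligned}\tag{40}$$
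For $c=0$ this is the Carter-Plebański family with cosmological constant $-m$, which contains Kerr-Newman-Taub-NUT. For $c\neq0$ the electric force on the charges is balanced by the gradient of $p=m+2c\,\mathrm{Re}\,\Phi$.

For $S=1$ the metric is a product of two surfaces, with
$$\Phi=Qw+\tfrac12cw^2,\qquad \mathcal E=e_0+Q_1w+mw^2+\tfrac13cQw^3+\tfrac1{12}c^2w^4 .$$

*A magnetized Wahlquist fluid*

Let $V_W$ and $U_W$ be the Wahlquist functions, that is (38) with $Q=\gamma_0=0$. The solution (33) is the metric (24) with
$$V=V_W-\frac{q^2}{2b}\cos^32\beta r,\qquad U=U_W-\frac{q^2}{2b}\cosh^32\beta y .\tag{41}$$
Its fluid satisfies
$$\rho+p=2bf,\qquad \rho+3p=2m-4bq^2\left[4(C^2+CY+Y^2)-3\right].$$
Since $j=2b^2q\Sigma\neq0$, a current flows in the $\phi$ direction relative to the fluid. The solution has both alignment properties but lies outside the Wahlquist-Newman family. We have not found it in the literature.

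*A solution with a non-aligned field*

Use $f$ as a coordinate and take $A=0$, $X=iq\,dy$ with $q\neq0$, and
$$h=\frac{f^2df^2}{G}+R^2\left(dy^2+G\,d\phi^2\right),\qquad R=f^{1/4}e^{\nu_0 f^2},\qquad G=4q^2\int_f^{f_1}\frac{\tilde f^2\,d\tilde f}{R(\tilde f)^2},\tag{42}$$
for $0<f<f_1$ and $\nu_0\ge0$. The Maxwell equations hold with $J=0$.

Put $W=R\sqrt G$ and $\delta=\frac14+2\nu_0 f^2$, and let a prime denote $(\sqrt G/f)\,d/df$. Then $WR'-RW'=2q^2f$ and $R'/W=\delta/f^2$. Both $D\zeta$ and $\mathrm{Ric}(h)$ are diagonal. In the orthonormal frame along $f,y,\phi$,
$$\mathrm{Ric}_{22}-\mathrm{Ric}_{33}=-\frac{(WR'-RW')'}{RW}=-\frac{2q^2}{fR^2},\qquad \mathrm{Ric}_{11}-\mathrm{Ric}_{33}=-\frac WR\left(\frac{R'}W\right)'=\frac G{2f^4},$$
$$(D\zeta)_{22}-(D\zeta)_{33}=-\frac{f'}2\left(\frac{R'}R-\frac{W'}W\right)=-\frac{q^2}{R^2}.$$
These are the tracefree parts of (6) and (9). The traces and (8) give
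$$p=\left(\delta^2-\tfrac14\right)\frac G{f^3}-(2\delta+1)\frac{q^2}{R^2},\qquad \rho+p=4(\delta-1)\frac{q^2}{R^2}-\left(2\delta^2-2\delta+\tfrac32\right)\frac G{f^3},$$
$$Z=-(1+2\delta)\,[z\otimes z]^{\rm TF}\neq0 .$$
The Simon tensor vanishes although $x$ is orthogonal to $z$. If $\delta(f_1)>1$, then $\rho>|p|$ near $f=f_1$, so the dominant energy condition does not exclude this behaviour.

## 7. Conclusions

The vanishing of the Simon tensor has been integrated completely for rigidly rotating perfect fluids with an aligned electromagnetic field. The result contains the vacuum, electrovac and neutral fluid classifications as special cases. For convective currents the generic solution is (31), so the separable metric assumed in constructing the Wahlquist-Newman solution involves no loss of generality. The assumption on the current does, as (41) shows.

The example (42) shows that the electromagnetic alignment cannot simply be dropped when a fluid is present. For convective currents, $z\cdot z\neq0$ and $Z\ne0$, it can be replaced by the pure Scurl form of the Simon tensor. We have not classified the non-aligned solutions.
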